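\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\FSB}{FSB}
\DeclareMathOperator{\FB}{FB}
\DeclareMathOperator{\Fg}{F}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\RNS}{\mathcal{RNS}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\inv}{\mathrm{inv}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{convention*}{Convention}

\title[Free skew braces and the Nielsen--Schreier theorem]
{Free Skew Braces: Residual Finiteness and the Nielsen--Schreier Theorem}
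\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 16T25; Secondary 08B20, 20E05, 20E26}
\keywords{Yang--Baxter Equation, skew brace, free object, residual finiteness,
Nielsen--Schreier theorem}

\begin{document}

\begin{abstract}
We determine the free skew braces whose additive group lies in a given
non-trivial variety of groups, with no nilpotency assumption. Their additive
groups are relatively free and their multiplicative groups are absolutely free.
Free skew braces and free braces are residually finite, and so are the free
solutions, the free injective solutions and the free involutive solutions of the
Yang--Baxter Equation. Hence a law of all finite solutions is a law of all
solutions, as conjectured by Jespers, Letourmy, Properzi, Trombetti and Van
Antwerpen. Finally, we prove that every sub-skew brace of a free skew brace is
free, and that the corresponding statement for braces is false.
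\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems account for much of the usefulness of free groups. Free
groups are residually finite, so that a law can be tested on finite groups. And,
by the theorem of Nielsen and Schreier, their subgroups are again free. In this
paper we prove both theorems for skew braces.

Skew braces were introduced in \cite{GV} as a tool for the study of bijective
non-degenerate set-theoretic solutions of the Yang--Baxter Equation, which we
simply call solutions. Skew braces and solutions are both defined by identities,
so both have free objects \cite{CM}. Orza \cite{Orza} described the free skew
brace as a quotient of a free group by a congruence. The structure of these free
objects was recently investigated by Jespers, Letourmy, Properzi, Trombetti and
Van Antwerpen \cite{JLPTV}, who proposed the following statement.

\medskip
\noindent{\bf Conjecture ($\star$)}\quad
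In a given category of solutions, a law satisfied by all finite members is
satisfied by all members.
\medskip

The main theorem of \cite{JLPTV} is a construction of the free right nilpotent
skew brace of class $n$. It shows that this skew brace is residually finite and
that its two groups are free, and it yields Conjecture~($\star$) for the
injective members of the category $\RNS_n$ of right nilpotent solutions of class
at most $n$. The same problems without a bound on the class are left open there.
For braces, that is, skew braces with abelian additive group, the free
one-generated object of class $2$ had been described by Rump \cite{Rump}.

Our first result removes the nilpotency assumption, and it allows arbitrary laws
on the additive group. For a non-trivial variety of groups $\V$, let
$\FSB_{\V,X}$ be the free object on a non-empty set $X$ among the skew braces with
additive group in $\V$. All groups give the free skew brace $\FSB_X$, and abelian
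groups give the free brace $\FB_X$.

\medskip
\noindent{\bf Theorem A}\;(see Theorems \ref{criterion} and \ref{structure})\\
{\it The additive group of $F=\FSB_{\V,X}$ is $\V$-free on the family
$(\lambda_g(x))_{g\in F,\,x\in X}$, and this property characterises $F$ among the
skew braces generated by $X$. The multiplicative group of $F$ is an absolutely
free group of infinite rank.}
\medskip

In particular, the multiplicative group of a free brace is free. This parallels
Chapoton's theorem that free pre-Lie algebras are free as Lie algebras
\cite{Cha}. When $\V$ consists of all groups, the freeness of the two groups can
also be deduced from work of Al-Kaabi, Ebrahimi-Fard and Manchon \cite{AEM}. They
put a universal skew brace structure on the free group over any diagonal
left-regular magma and show that its two groups are isomorphic; one may apply
this to a free magma of that kind. Our method is different, and we need the
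characterisation in Theorem~A for what follows.

\medskip
\noindent{\bf Theorem B}\;(see Theorem \ref{resfin} and Corollary \ref{magnus})\\
{\it $\FSB_{\V,X}$ is residually finite if and only if the finitely generated
free groups of $\V$ are. For every prime $p$, both $\FSB_X$ and $\FB_X$ are
residually finite centrally nilpotent of $p$-power order.}
\medskip

We also describe free solutions explicitly in terms of free skew braces. This
answers a question of \cite[Section~3.1]{JLPTV}: the free solution is not
injective. Together with Theorem~B, it gives the following.

\medskip
\noindent{\bf Theorem C}\;(see Theorem \ref{conjecture})\\
{\it Conjecture~$(\star)$ holds for all solutions, for injective solutions, for
involutive solutions, and for each $\RNS_n$. In each of these categories the free
objects are residually finite multipermutation solutions and have a solvable Word
Problem.}
\medskip

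Some restriction on the category is necessary, since there is an equational class
of solutions in which the conjecture fails (Remark~\ref{failure}).

The paper \cite{JLPTV} grew out of the question, raised at a Banff workshop in
2024, whether the Nielsen--Schreier theorem has an analogue for skew braces. It
is shown there that the analogue fails for commutative radical rings. Our last
result settles the question for skew braces and for braces.

\medskip
\noindent{\bf Theorem D}\;(see Theorem \ref{NS} and Proposition \ref{notNS})\\
{\it Every sub-skew brace of a free skew brace is free. On the other hand, every
non-zero free brace has an ideal of index $2$ which is not a free brace.}
\medskip

The second statement contrasts with a theorem of Dotsenko and Umirbaev \cite{DU},
by which subalgebras of free pre-Lie algebras in characteristic zero are free.

\section{Preliminaries}\label{preliminaries}

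A \emph{skew brace} is a set $B$ with group operations $+$ and $\circ$ such that
$a\circ(b+c)=a\circ b-a+a\circ c$. Both groups have identity $0$, and $\bar a$ is
the inverse of $a$ in $(B,\circ)$. The formula $\lambda_a(b)=-a+a\circ b$ defines
a homomorphism $\lambda\colon(B,\circ)\to\Aut(B,+)$, and
\begin{equation}\label{basic}
a\circ b=a+\lambda_a(b),\qquad \bar a=-\lambda_{\bar a}(a).
\end{equation}
We say that $B$ is \emph{of type $\V$} if $(B,+)\in\V$. We write
$\langle X\rangle$ for the sub-skew brace generated by $X$, and
$\langle X\rangle_+$, $\langle X\rangle_\circ$ for the subgroups generated by $X$.
An \emph{ideal} is a $\lambda$-invariant normal subgroup of both groups.

Put $a*b=\lambda_a(b)-b$. The ideals $B^{(n)}$ are defined by $B^{(1)}=B$ and
$B^{(n+1)}=\langle a*b\mid a\in B^{(n)},\,b\in B\rangle_+$. If $B^{(n+1)}=0$, then
$B$ is \emph{right nilpotent of class at most $n$}. To avoid a clash of symbols,
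free products of groups are denoted by $\amalg$. The free group on $X$ is
$\Fg(X)$.

We make constant use of the group $\Gamma(B)=(B,+)\rtimes_\lambda(B,\circ)$, with
product $(a,g)(b,h)=(a+\lambda_g(b),g\circ h)$. It is the triply factorised group
associated with $B$ (compare \cite{Sys}). The maps
\[
g\longmapsto g'=(0,g)\qquad\text{and}\qquad g\longmapsto g''=(g,g)
\]
are embeddings of $(B,\circ)$ in $\Gamma(B)$, and
\begin{equation}\label{factor}
g''=(g,0)\,g',\qquad (a,g)=a''\,(\bar a\circ g)'.
\end{equation}
The group $\Gamma(B)$ acts on $(B,+)$ by $(a,g)\cdot b=a+\lambda_g(b)-a$. The
\emph{centre} of $B$ is the ideal formed by the fixed points of this action that
lie in $\ker(\lambda)$. We call $B$ \emph{centrally nilpotent} if factoring out
the centre finitely many times leads to $0$.

\begin{convention*}
A \emph{solution} is a non-empty set $Z$ with a bijection
$r(y,z)=(\lambda_y(z),\rho_z(y))$ of $Z^2$ such that all $\lambda_y$ and $\rho_z$
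are bijective and $r_1r_2r_1=r_2r_1r_2$, where $r_1=r\times\id$ and
$r_2=\id\times r$.
\end{convention*}

Solutions form an equational class, defined by finitely many identities in six
binary operations: $\lambda^{\pm1}$, $\rho^{\pm1}$ and the two components of
$r^{-1}$. Morphisms of solutions preserve these operations, and \emph{laws} are
identities in them. Every solution has the further permutations
\[
\sigma_z(y)=\lambda_z\rho_{\lambda_y^{-1}(z)}(y),
\]
and it is \emph{involutive} (that is, $r^2=\id$) exactly when all $\sigma_z$ are
trivial. A skew brace $B$ is a solution with
$r_B(a,b)=(\lambda_a(b),\overline{\lambda_a(b)}\circ a\circ b)$. In the other
direction we have the following standard facts; see \cite{LYZ,Sol}, and
\cite{Bac,SV} for the language of skew braces.

\begin{pro}\label{standard}
For every solution $Z$ there are a skew brace $G(Z)$ and a morphism of solutions
$\iota\colon Z\to G(Z)$ with the following properties.
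\begin{enumerate}
\item The group $(G(Z),\circ)$ is presented by the generators $\iota(z)$ and the
relations $\iota(y)\circ\iota(z)=\iota(\lambda_y(z))\circ\iota(\rho_z(y))$. The
group $(G(Z),+)$ is presented by the same generators and the relations
$\iota(y)+\iota(z)=\iota(z)+\iota(\sigma_z(y))$.
\item Every morphism of solutions $Z\to(B,r_B)$ is the composite of $\iota$ and a
morphism of skew braces $G(Z)\to B$.
\item The group $\Gamma(G(Z))$ acts on $Z$, with $\iota(z)'$ acting as
$\lambda_z$ and $(\iota(z),0)$ as $\sigma_z^{-1}$. The map $\iota$ is equivariant.
\end{enumerate}
\end{pro}

Given (1), statement (3) just collects the identities
$\lambda_y\lambda_z=\lambda_{\lambda_y(z)}\lambda_{\rho_z(y)}$,
$\sigma_z\sigma_y=\sigma_{\sigma_z(y)}\sigma_z$ and
$\lambda_y\sigma_z=\sigma_{\lambda_y(z)}\lambda_y$.

The solution $Z$ is \emph{injective} if $\iota$ is injective. By (2), every
subsolution of a skew brace is injective. The solution is \emph{multipermutation}
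if repeatedly identifying elements with equal $\lambda$ and equal $\rho$ reduces
it to a point in finitely many steps. This happens if and only if $G(Z)$ is right
nilpotent and has a nilpotent additive group, by \cite[Theorem~2.20]{CSV} and
\cite[Theorem~4.13]{CJKVV}.

Finally, we recall the categories $\RNS_n$ in recursive form. A solution $Z$ lies
in $\RNS_1$ if all $\lambda_z$ are trivial. It lies in $\RNS_{n+1}$ if there is a
surjective morphism $q\colon Z\to Z_1$, with $Z_1\in\RNS_n$, such that $\lambda_z$
depends only on $q(z)$. This agrees with \cite[Section~3.3]{JLPTV}. Indeed, the
identities given there for class $n+1$ say that the identities for class $n$ hold
modulo the largest congruence on whose classes $z\mapsto\lambda_z$ is constant.

\section{Free solutions in terms of free skew braces}\label{secsolutions}

In this section we reduce the study of free solutions to that of free skew
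braces. The first lemma is a form of Bachiller's construction \cite{Bac}.

\begin{lem}\label{lift}
Let $B$ be a skew brace, $Y$ a non-empty $\Gamma(B)$-set and
$\partial\colon Y\to B$ an equivariant map. Then
\begin{equation}\label{braiding}
r(y,z)=\bigl(a'\cdot z,\ (u'')^{-1}\cdot y\bigr),
\qquad\text{where } a=\partial y,\quad u=\lambda_a(\partial z),
\end{equation}
makes $Y$ a solution and $\partial$ a morphism, and $\sigma_y$ is the action of
$(-\partial y,0)$. If $B$ is right nilpotent with nilpotent additive group, then
$Y$ is multipermutation.
\end{lem}

\begin{proof}
For $u=\lambda_a(b)$ we have
$(u'')^{-1}\cdot a=\lambda_u^{-1}(-u+a+u)=\bar u\circ a\circ b$. Hence $r$ lies
over $r_B$. The maps $\lambda_y$ are clearly bijective. The maps $r$ and $\rho_z$
lie over the bijections $r_B$ and $\rho_{\partial z}$. On each fibre they are
given by fixed elements of $\Gamma(B)$, so they map it bijectively onto the
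corresponding fibre. Thus they are bijective.

Let $(y_1,y_2,y_3)$ lie over $(a,b,c)$. Its images under $r_1r_2r_1$ and
$r_2r_1r_2$ lie over the same triple $(p,q,s)$. Since $r_B$ preserves products,
both have first entry $(a\circ b)'\cdot y_3$ and third entry
$((p\circ q)'')^{-1}\cdot y_1$. Put $d=\lambda_b(c)$ and $r_B(a,d)=(p,e)$. The two
middle entries are $(p'')^{-1}a'\cdot y_2$ and $e'(d'')^{-1}\cdot y_2$. They agree
because $a'd''=(p,a\circ d)=p''e'$. The formula for $\sigma_y$ follows from
$a'(a'')^{-1}=(-a,0)$.

Let $\psi\colon G(Y)\to B$ be induced by $\partial$. The action of $\Gamma(G(Y))$
on $Y$ factors through $\Gamma(B)$, as one sees on generators. So, for
$k\in\ker(\psi)$, the elements $k'$ and $(k,0)$ act trivially on $Y$, and hence on
$G(Y)$. Thus $\ker(\psi)$ is additively central and lies in $\ker(\lambda)$. If
$B$ is right nilpotent with nilpotent additive group, then the same is therefore
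true of $G(Y)$.
\end{proof}

Every solution $Z$ is given by \eqref{braiding}, with $B=G(Z)$ and
$\partial=\iota$. This follows from Proposition~\ref{standard}(3), because
$\rho_z(y)=\lambda_w^{-1}\sigma_w(y)$ for $w=\lambda_y(z)$.

Fix a non-empty set $X$. A \emph{marked} skew brace is a skew brace $B$ with a map
$X\to B$; we denote the image of $x$ again by $x$. Lemma~\ref{lift} provides the
following solutions.
\begin{itemize}
\item $S(B)=\Gamma(B)\times X$, with $\Gamma(B)$ acting by left multiplication
and $\partial(\gamma,x)=\gamma\cdot x$.
\item $S_{\inj}(B)=\partial S(B)\subseteq B$. This solution is injective.
\item If $B$ is a brace, $S_{\inv}(B)=B\times X$. It is defined like $S(B)$, using
the quotient $(B,\circ)$ of $\Gamma(B)$. All $\sigma_y$ are trivial, so it is
involutive.
\item For $n\geq1$, $S_n(B)=\Gamma_n(B)\times X$. It is defined like
$S(B/B^{(n+1)})$, using the quotient
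$\Gamma_n(B)=(B/B^{(n+1)},+)\rtimes(B/B^{(n)},\circ)$.
\end{itemize}
On $S_1(B)$ all $\lambda_y$ are trivial. On $S_{n+1}(B)$ the map $\lambda_y$
depends only on $\partial y$ modulo $B^{(n+1)}$, and so only on the image of $y$
in $S_n(B)$. Hence $S_n(B)\in\RNS_n$. All four constructions are functorial in the
marked skew brace $B$, and the last three are quotients of $S(B)$. We map $X$ into
them by $x\mapsto(1,x)$.

The next result is modelled on the description $\Fg(X)\times X$ of the free rack
\cite{FR}. Its injective case is contained in \cite[Section~3.2]{JLPTV}.

\begin{thm}\label{freesol}
Let $F=\FSB_X$. The free objects on $X$ among all solutions, among injective
solutions, among involutive solutions and in $\RNS_n$ are, respectively,
\[
S(F),\qquad S_{\inj}(F),\qquad S_{\inv}(\FB_X),\qquad S_n(F).
\]
\end{thm}

\begin{proof}
Let $Z$ be a solution and $f\colon X\to Z$ a map. Extend $\iota f$ to a morphism
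$\phi\colon F\to G(Z)$, and let $\Gamma(F)$ act on $Z$ through $\phi$. The map
\[
\Phi\colon S(F)\to Z,\qquad \Phi(\gamma,x)=\gamma\cdot f(x),
\]
is equivariant and satisfies $\iota\Phi=\phi\partial$. Both solutions are given by
\eqref{braiding}, so $\Phi$ is a morphism extending $f$.

For uniqueness, it suffices to show that a subsolution $U$ of $S(F)$ containing
$X$ is all of $S(F)$. The morphism $G(U)\to F$ induced by $\partial$ is onto,
since its image contains $X$. So $\partial U$ generates both groups of $F$. Now
$U$ is stable under $\lambda_u^{\pm1}$ and $\sigma_u^{\pm1}$ for $u\in U$. It is
therefore stable under $\Gamma(F)$, and $U=S(F)$.

The other three solutions are quotients of $S(F)$ in the relevant categories. It
remains to see that $\Phi$ factors through them when $Z$ is in the category. If
$Z$ is injective, this follows from $\iota\Phi=\phi\partial$. If $Z$ is
involutive, then $G(Z)$ is a brace and all elements $(a,0)$ act trivially on $Z$.

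For $Z\in\RNS_n$, we claim that $g'$ acts trivially on $Z$ for all
$g\in G(Z)^{(n)}$. This implies $G(Z)^{(n+1)}=0$, and then $\Phi$ factors through
$S_n(F)$. The claim is clear for $n=1$. For $n>1$, take
$q\colon Z\to Z_1\in\RNS_{n-1}$ as in the definition. The assignment
$q(z)\mapsto\lambda_z$ respects the defining relations of $(G(Z_1),\circ)$. So the
action of $(G(Z),\circ)$ on $Z$ factors through $G(Z_1)$, and $G(Z_1)^{(n)}=0$ by
induction.
\end{proof}

\begin{cor}
Neither the free solution on $X$ nor the free object on $X$ in any $\RNS_n$ is
injective.
\end{cor}

\begin{proof}
The elements $((x,0),x)$ and $(1,x)$ are distinct in $S(F)$ and in $S_n(F)$, since
$F/F^{(2)}$ is the free group on $X$. They have the same image under $\partial$.
Now apply $\iota\Phi=\phi\partial$ with $Z=S(F)$ or $Z=S_n(F)$.
\end{proof}

\section{Free skew braces of a given type}\label{secfree}

Throughout this section $\V$ is a non-trivial variety of groups. We first prove a
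criterion for a skew brace of type $\V$ to be free, and then we construct a skew
brace that satisfies it.

\subsection{A criterion for freeness}

\begin{defn}
Let $B$ be a skew brace of type $\V$, marked by $X$. Let $W(B)$ be the $\V$-free
group, written additively, on symbols $[g,x]$ with $g\in B$ and $x\in X$. Let
$\varepsilon\colon W(B)\to(B,+)$ be the homomorphism with
$\varepsilon[g,x]=\lambda_g(x)$. We call $X$ \emph{independent} in $B$ if
$\varepsilon$ is injective.
\end{defn}

Suppose that $X$ is independent in $B$. For $P\subseteq B$, put
\[
A_P=\langle\lambda_g(x)\mid g\in P,\ x\in X\rangle_+ .
\]
This group is $\V$-free on the displayed elements. Let $\pi_P\colon A_B\to A_P$ be
the retraction which kills the other basis elements. A subgroup $H$ of $(B,\circ)$
is called \emph{admissible} if $H\subseteq A_H$. In this case
$h\circ A_H=h+\lambda_h(A_H)=A_H$ for all $h\in H$.

\begin{lem}\label{step}
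Let $H$ be admissible, $t\in A_H\setminus H$, and $H^+=\langle H,t\rangle_\circ$.
Then:
\begin{enumerate}
\item $H^+$ is admissible;
\item $t$ has infinite multiplicative order and
$H^+=H\amalg\langle t\rangle_\circ$;
\item $\lambda_t(x)\notin H^+$ for every $x\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $A_{H^+}$ is invariant under $\lambda_h$ for $h\in H^+$. By
\eqref{basic}, $H^+\cap A_{H^+}$ is a multiplicative subgroup. It contains $H$ and
$t$.

(2) Consider the bipartite graph $\mathcal T$ whose vertices are the elements of
$B$ and the cosets $g\circ H$ with $g\in B$. An element $c$ is joined to
$P=g\circ H$ when
\[
c\in g\circ A_H=g+A_P .
\]
This does not depend on the representative $g$. Let $c_0,P_1,c_1,\dots,P_m,c_m$ be
a walk with $m\geq1$, with distinct cosets $P_i$, and with $c_{i-1}\neq c_i$ for
all $i$. The element $u_i=-c_{i-1}+c_i$ is a non-zero element of $A_{P_i}$, and
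$-c_0+c_m=u_1+\dots+u_m$. The cosets are disjoint, so
\begin{equation}\label{support}
\pi_{P_i}(-c_0+c_m)=u_i\neq0\qquad(1\leq i\leq m).
\end{equation}
In particular $c_0\neq c_m$. Hence $\mathcal T$ is a forest.

Now take a word $h_0\circ t^{e_1}\circ h_1\circ\dots\circ t^{e_m}\circ h_m$, with
$m\geq1$, $h_i\in H$ and $e_i=\pm1$, in which $h_i\neq0$ whenever
$e_i=-e_{i+1}$. We must show that its value is not $0$. Let $g_i$ be the value of
the initial segment ending with $h_i$. Put $c_i=g_{i-1}\circ t$ if $e_i=1$, and
$c_i=g_{i-1}$ if $e_i=-1$. Then
\[
\overline{g_{i-1}}\circ c_i=
\begin{cases}t&\text{if }e_i=1,\\ 0&\text{if }e_i=-1,\end{cases}
\qquad
\overline{g_i}\circ c_i=
\begin{cases}\overline{h_i}&\text{if }e_i=1,\\
\overline{h_i}\circ t&\text{if }e_i=-1.\end{cases}
\]
All these elements lie in $A_H$, so
$g_0\circ H,\,c_1,\,g_1\circ H,\dots,c_m,\,g_m\circ H$ is a walk in $\mathcal T$.
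Consecutive cosets differ because $t\notin H$. By the displayed formulas,
$c_i=c_{i+1}$ would force $e_i=-e_{i+1}$ and $h_i=0$. So the walk never
backtracks. As $\mathcal T$ is a forest, $g_m\circ H\neq H$, and thus $g_m\neq0$.

(3) Suppose that $c=\lambda_t(x)$ lies in $H^+$. The walks just constructed show
that $c$ is connected to $0$ in $\mathcal T$, and $c\neq0$. By \eqref{support}, the
only coset on the path from $0$ to $c$ is $t\circ H$. So $0$ is adjacent to
$t\circ H$. But then $0,\,H,\,t,\,t\circ H$ is a circuit, a contradiction.
\end{proof}

Assume in addition that $B=\langle X\rangle$. If $H$ is admissible and $A_H=H$,
then $H$ is a sub-skew brace containing $X$, so $H=B$. Hence
$A_H\setminus H\neq\emptyset$ for every admissible $H\neq B$. Unions of chains of
admissible subgroups are admissible. So we can recursively define admissible
subgroups by
\begin{equation}\label{chain}
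H_0=0,\qquad H_{\alpha+1}=H_\alpha\amalg\langle t_\alpha\rangle_\circ
\quad\text{with } t_\alpha\in A_{H_\alpha}\setminus H_\alpha,
\end{equation}
taking unions at limit ordinals. However the $t_\alpha$ are chosen, we reach
$H_\kappa=B$ for some ordinal $\kappa$. The freedom in this choice will be
essential in Section~\ref{secNS}.

\begin{thm}\label{criterion}
Let $B$ be a skew brace of type $\V$ generated by a non-empty independent set $X$.
Then $B$ is the free skew brace of type $\V$ on $X$. Moreover, $(B,+)=A_B$, and
$(B,\circ)$ is a free group of infinite rank.
\end{thm}

\begin{proof}
Take a chain \eqref{chain}. Then $(B,\circ)$ is free on
$(t_\alpha)_{\alpha<\kappa}$, and $B=A_B$ because $H_\kappa$ is admissible. By
Lemma~\ref{step}(3), the non-zero ordinal $\kappa$ is not a successor. So the rank
is infinite.

Let $C$ be a skew brace of type $\V$ and $f\colon X\to C$ a map. We define
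compatible homomorphisms $\mu_\alpha\colon H_\alpha\to(C,\circ)$ and
$\nu_\alpha\colon A_{H_\alpha}\to(C,+)$ by recursion. Given $\mu_\alpha$, put
\[
\nu_\alpha(\lambda_h(x))=\lambda_{\mu_\alpha(h)}(f(x))
\qquad(h\in H_\alpha,\ x\in X),
\]
and extend $\mu_\alpha$ by $\mu_{\alpha+1}(t_\alpha)=\nu_\alpha(t_\alpha)$. At
limit ordinals take unions. The final maps $\mu,\nu\colon B\to C$ satisfy
$\nu\lambda_g=\lambda_{\mu(g)}\nu$ for all $g\in B$. By \eqref{basic}, the set on
which $\mu$ and $\nu$ agree is a multiplicative subgroup. It contains every
$t_\alpha$, so $\mu=\nu$ is a morphism of skew braces extending $f$. It is unique
because $X$ generates $B$.
\end{proof}

\subsection{The construction}

Let $C$ be a marked skew brace of type $\V$. The group $(C,\circ)$ acts on $W(C)$
by $\theta_c[g,x]=[c\circ g,x]$, and $\varepsilon\theta_c=\lambda_c\varepsilon$.
Define
\[
u\circ w=u+\theta_{\varepsilon(u)}(w)\qquad(u,w\in W(C)).
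\]
Then $\varepsilon(u\circ w)=\varepsilon(u)\circ\varepsilon(w)$, which shows that
$\circ$ is associative. Its identity is $0$, and
$\theta_{\varepsilon(u)}^{-1}(-u)$ is a right inverse of $u$. So $W(C)$ is a skew
brace of type $\V$, with $\lambda_u=\theta_{\varepsilon(u)}$. We mark it by
$x\mapsto[0,x]$. Then $\varepsilon$ is a morphism of marked skew braces, and
$\ker(\varepsilon)\subseteq\ker(\lambda)$. A morphism of marked skew braces
$\phi\colon C\to C_1$ induces a morphism $W(C)\to W(C_1)$ by
$[g,x]\mapsto[\phi(g),x]$. (For braces, $W(C)$ is the structure brace of
$S_{\inv}(C)$, a solution of the kind constructed in \cite{BCJ}.)

Put $B_0=0$ and $B_{n+1}=W(B_n)$. The maps $\varepsilon$ make these into an inverse
system of marked skew braces.

\begin{thm}\label{structure}
Let $F$ be the sub-skew brace of $\varprojlim B_n$ generated by $X$. Then $X$ is
independent in $F$, and $F=\FSB_{\V,X}$. Moreover, $F/F^{(n+1)}\cong B_n$ for all
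$n\geq0$, and $\bigcap_nF^{(n)}=0$.
\end{thm}

\begin{proof}
The projections $q_n\colon F\to B_n$ satisfy
\begin{equation}\label{projection}
q_{n+1}(\lambda_g(x))=[q_n(g),x].
\end{equation}
Take finitely many distinct pairs $(g_i,x_i)\in F\times X$. For large $n$, the
pairs $(q_n(g_i),x_i)$ are distinct. Then $q_{n+1}$ maps the elements
$\lambda_{g_i}(x_i)$ to distinct members of a basis of a $\V$-free group. Hence $X$
is independent, and Theorem~\ref{criterion} applies.

We show by induction that $q_n$ is onto with kernel $F^{(n+1)}$. This is clear for
$n=0$. Assume it for $n$. By \eqref{projection}, $q_{n+1}$ maps a basis of $(F,+)$
onto a basis of $(B_{n+1},+)$. So it is onto, and its kernel is the additive normal
closure of the elements
\[
\lambda_{k\circ g}(x)-\lambda_g(x)=k*\lambda_g(x)
\qquad(k\in F^{(n+1)},\ g\in F,\ x\in X).
\]
Thus $\ker(q_{n+1})\subseteq F^{(n+2)}$. The reverse inclusion holds because
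$q_{n+1}(F^{(n+1)})\subseteq\ker(\varepsilon)\subseteq\ker(\lambda)$. Finally, the
kernels of the $q_n$ intersect trivially.
\end{proof}

\begin{rem}
It follows that $B_n$ is the free right nilpotent skew brace of class at most $n$
and type $\V$. Let $\V$ consist of all groups. Then $(B_n,\circ)$ acts by left
multiplication on the Cayley tree of $(B_n,+)$ for the basis $[g,x]$, freely and
preserving orientations. So both groups of $B_n$ are free, and we recover the
object built in \cite[Section~4]{JLPTV}. The basis $[g,x]$ corresponds to the one
found in \cite[Section~5.1]{JLPTV}, which suggested the notion of independence.
\end{rem}

\section{Residual finiteness and its consequences}\label{secresfin}

We now use the tower $(B_n)$ to produce finite images, first of free skew braces
and then of free solutions.

\subsection{Skew braces}

The induction in the next proof follows the one used in \cite[Section~5.1]{JLPTV}
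for bounded class.

\begin{thm}\label{resfin}
Let $\mathcal P$ be the class of finite groups, or the class of finite $p$-groups
for a prime $p$. The following are equivalent for $F=\FSB_{\V,X}$.
\begin{enumerate}
\item The finitely generated $\V$-free groups are residually $\mathcal P$.
\item $F$ is residually a skew brace with additive group in $\mathcal P$.
\item $F$ and all $F/F^{(n+1)}$ are residually right nilpotent skew braces with
additive group in $\mathcal P$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (2). Since $(F,+)$ is $\V$-free of infinite rank, (2)
implies~(1).

Assume (1). By Theorem~\ref{structure}, it suffices to treat the $B_n$. Each
element of $B_n$ lies in a retract which is free of the same kind on a finite
subset of $X$, so we may assume that $X$ is finite. We use induction on $n$, the
case $n=0$ being trivial.

Let $0\neq w\in B_{n+1}$ be a word in the symbols $[g_i,x_i]$. By induction, $B_n$
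has a quotient $C$ with additive group in $\mathcal P$ in which distinct $g_i$
remain distinct. The image $w_1$ of $w$ in $W(C)$ is then non-zero. The group
$(W(C),+)$ is $\V$-free of finite rank. By (1), it has a normal subgroup which lies
in $\ker(\varepsilon)$, avoids $w_1$, and has quotient $Q\in\mathcal P$. Let $N$ be
the intersection of the kernels of the finitely many homomorphisms
$(W(C),+)\to Q$. Then $N$ is characteristic, has quotient in $\mathcal P$, avoids
$w_1$, and lies in $\ker(\lambda)$. For $u\in W(C)$ we get
$u\circ N=u+N=N+u=N\circ u$. So $N$ is an ideal, and $W(C)/N$ is the required
quotient of $B_{n+1}$.
\end{proof}

\begin{cor}\label{magnus}
For every prime $p$, the skew braces $\FSB_X$ and $\FB_X$ are residually finite
centrally nilpotent of $p$-power order. They have a solvable Word Problem, and they
are Hopfian if $X$ is finite.
\end{cor}

\begin{proof}
Free groups and free abelian groups are residually finite $p$-groups, so
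Theorem~\ref{resfin} applies. Let $C\neq0$ be right nilpotent of $p$-power order.
The last non-zero $C^{(n)}$ lies in $\ker(\lambda)$, and the $p$-group $\Gamma(C)$
fixes one of its non-zero elements. So $C$ has a non-zero centre, and by induction
it is centrally nilpotent.

For the Word Problem we use McKinsey's argument \cite{McK}. Enumerate in parallel
the consequences of the finitely many axioms and their finite models. An equality
of terms that holds in the free object appears in the first list, and one that
fails is refuted in the second. Lastly, finitely generated residually finite skew
braces are Hopfian \cite[Section~2]{JLPTV}.
\end{proof}

\subsection{Solutions}

\begin{thm}\label{conjecture}
Let $\mathcal E$ be the category of all solutions, of injective solutions, of
involutive solutions, or $\RNS_n$. Any two distinct elements of a free object of
$\mathcal E$ are separated by a morphism to a finite multipermutation solution in
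$\mathcal E$. In particular, every law of the finite members of $\mathcal E$ holds
throughout $\mathcal E$. The free objects have a solvable Word Problem.
\end{thm}

\begin{proof}
Passing to a retract, we may assume that the free generating set $X$ is finite. Put
$F=\FSB_X$. By Theorem~\ref{freesol}, the two elements differ in a coordinate lying
in $X$ or in one of the skew braces $F$, $\FB_X$, $F/F^{(n+1)}$, $F/F^{(n)}$. In
the first case let $C=0$. Otherwise use Theorem~\ref{resfin} to choose a right
nilpotent quotient $C$ of that skew brace, of prime power order, in which the two
coordinates remain distinct. The elements then have distinct images in $S(C)$,
$S_{\inj}(C)$, $S_{\inv}(C)$ or $S_n(C)$, according to the category. This solution
is finite, lies in $\mathcal E$, and is multipermutation by Lemma~\ref{lift}.

A law that fails in $\mathcal E$ fails on the generators of a free object, and
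hence in a finite member of $\mathcal E$.

The operations of the free objects can be computed from \eqref{braiding} in the
coordinates above. Equality of coordinates is decidable, by Corollary~\ref{magnus}
for $F$ and $\FB_X$, and by recursive free reduction for the $B_n$. This solves the
Word Problem.
\end{proof}

\begin{rem}\label{failure}
Conjecture~($\star$) does not hold in every equational class. Ol'shanskii
\cite{Ols} constructed a non-abelian variety of groups $\V$ all of whose finite
groups are abelian. Since $\sigma_z^{\pm1}(y)$ are terms, the solutions for which
the group generated by the $\sigma_z$ lies in $\V$ form an equational class. Its
finite members satisfy $\sigma_y\sigma_z=\sigma_z\sigma_y$. Now regard a
non-abelian group $C\in\V$ as a skew brace with equal operations, marked by $X=C$.
In $S(C)$ the $\sigma_z$ generate a copy of $C$. So $S(C)$ lies in the class and
violates this law.
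\end{rem}

\section{Sub-skew braces of free skew braces}\label{secNS}

In this section $F=\FSB_X$, and $K$ is a sub-skew brace of $F$. By
Theorem~\ref{criterion}, we have to find a subset of $K$ which is independent and
which generates $K$. We obtain it from a Schreier basis of the subgroup
$\Gamma(K)$ of the free group $\Gamma(F)$. The difficulty is to make the subset
generate $K$. For this we choose the chain \eqref{chain} according to $K$, so that
the Schreier basis is adapted to both copies $K'$ and $K''$ of $(K,\circ)$.

\subsection{Bases for group actions}

We use the groupoid approach to the Nielsen--Schreier theorem, as in Higgins
\cite{Hig}. Let a group $\Delta$ act on a set $V$. For $\gamma\in\Delta$ and
$v\in V$, the \emph{arrow} $\gamma|_v$ goes from $v$ to $\gamma v$ and has
\emph{label} $\gamma$. A set $E$ of arrows is a graph with vertex set $V$. A path
may traverse an edge backwards, which inverts its label. The label of a path is the
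product of the labels met, written from right to left. A path from $v$ with label
$\gamma$ \emph{represents} $\gamma|_v$.

We call $E$ a \emph{$\Delta$-basis} if every arrow is represented by exactly one
reduced path in $E$. In other words, $E$ freely generates the action groupoid. The
components of $E$ then correspond to the $\Delta$-orbits. We need three standard
facts.
\begin{enumerate}
\item[(G1)] Suppose that the action extends to $\Delta\amalg\Fg(T)$. If $E$ is a
$\Delta$-basis, then $E\cup\{s|_v\mid s\in T,\ v\in V\}$ is a
$(\Delta\amalg\Fg(T))$-basis.
\item[(G2)] Let $E$ be a $\Delta$-basis and $J\subseteq E$. Replace each $e\in J$
by the arrow represented by a path which traverses $e$ exactly once and traverses
no other edge of $J$. The result is a $\Delta$-basis.
\item[(G3)] Let $D$ be the component of a vertex $o$ in a $\Delta$-basis, and let
$R$ be a maximal tree of $D$. For an edge $e$ of $D$ outside $R$, let $\gamma_e$ be
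the label of the closed path at $o$ which runs through $R$, along $e$, and back
through $R$. The $\gamma_e$ freely generate the stabiliser of $o$.
\end{enumerate}
Here (G1) is the normal form in free products, (G2) is a Nielsen transformation,
and (G3) computes the fundamental group of a graph. We also recall that, for any
group $H$ and set $Y$,
\begin{equation}\label{kernel}
\ker\bigl(H\amalg\Fg(Y)\to H\bigr)\ \text{ is free on }\
(hyh^{-1})_{h\in H,\,y\in Y}.
\end{equation}

\subsection{A basis adapted to the sub-skew brace}

For an admissible subgroup $H$ of $(F,\circ)$, put
$\Gamma_H=A_H\rtimes H\leq\Gamma(F)$. This group contains $H'$ and $H''$. By
Theorem~\ref{structure} and \eqref{kernel}, it is the free product of $H'$ and the
free group on the elements $(x,0)$, $x\in X$. So, in the situation of
Lemma~\ref{step},
\begin{equation}\label{gammastep}
\Gamma_{H^+}=\Gamma_H\amalg\langle t'\rangle .
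\end{equation}
Let $V=\Gamma(F)/\Gamma(K)$ be the set of left cosets, with base point
$o=\Gamma(K)$. Put
\[
V'=\{g'o\mid g\in F\},\qquad V''=\{g''o\mid g\in F\}.
\]

\begin{lem}\label{orbits}
\begin{enumerate}
\item $V'\cap V''=\{o\}$.
\item Let $H$ be admissible and $g\in F$. Each of the conditions
$g'o\in\Gamma_Ho$ and $g''o\in\Gamma_Ho$ is equivalent to $g\in H\circ K$. Hence
$\Gamma_Ho\cap V'=H'o$ and $\Gamma_Ho\cap V''=H''o$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $g'o=h''o$, then $(\bar h)''g'=(\bar h,\bar h\circ g)$ lies in $\Gamma(K)$.
So $h\in K$ and $h''o=o$.

(2) If $g'$ or $g''$ lies in $\Gamma_H\Gamma(K)$, then the second coordinates show
that $g\in H\circ K$. Conversely, if $g=h\circ k$ with $h\in H$ and $k\in K$, then
$g'o=h'o$ and $g''o=h''o$.
\end{proof}

Given a chain \eqref{chain}, we call the arrows $t_\beta'|_v$ with $v\in V'$
\emph{red}, and the arrows $t_\beta''|_v$ with $v\in V''$ \emph{blue}. Red arrows
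have both ends in $V'$, and blue arrows have both ends in $V''$. Note that
$t_\beta''|_o$ is a loop exactly when $t_\beta\in K$.

\begin{pro}\label{adapted}
There are a chain \eqref{chain} with $H_\kappa=F$ and, for each
$\alpha\leq\kappa$, a $\Gamma_{H_\alpha}$-basis $E_\alpha$ for the action on $V$,
such that the following hold. Here $D_\alpha$ denotes the component of $o$ in
$E_\alpha$.
\begin{enumerate}
\item[(a)] $E_\alpha$ contains all red and blue arrows with index $\beta<\alpha$,
except for the loops $t_\beta''|_o$ with $t_\beta\in K$.
\item[(b)] The graphs $D_\alpha$ form an ascending chain, and
$D_\alpha=\bigcup_{\beta<\alpha}D_\beta$ if $\alpha$ is a limit ordinal.
\end{enumerate}
\end{pro}

\begin{proof}
We proceed by transfinite recursion, and we also ensure the following.
\begin{enumerate}
\item[(c)] If an edge of $E_\alpha$ is not in $E_{\alpha+1}$, then its ends lie in
$D_{\alpha+1}$.
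\end{enumerate}
Let $E_0=\{(x,0)|_v\mid x\in X,\ v\in V\}$, which is a basis by (G1).

\smallskip
\emph{Choice of $t_\alpha$.} Suppose that $H=H_\alpha\neq F$ and $E_\alpha$ have
been defined.

\emph{Case 1: $K$ meets $A_H\setminus H$.} Choose $t=t_\alpha$ in the
intersection.

\emph{Case 2: $K$ does not meet $A_H\setminus H$.} Take $a\in A_H\setminus H$. The
set $A_H\setminus H$ is stable under left multiplication by $H$, so
$a\notin H\circ K$. The points $a'o$ and $a''o=(a,0)a'o$ lie in one
$\Gamma_H$-orbit $\Omega$, and $o\notin\Omega$ by Lemma~\ref{orbits}(2). Let $P$ be
a shortest path in $E_\alpha$ from $\Omega\cap V'$ to $\Omega\cap V''$, say from
$w_1$ to $w_2$. It has positive length by Lemma~\ref{orbits}(1). By minimality it
repeats no vertex, it meets $V'$ only in $w_1$, and it meets $V''$ only in $w_2$.
So it has no red or blue edge.

Write the label of $P$ as $(t,h)$, with $t\in A_H$ and $h\in H$. By \eqref{factor},
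\[
(\bar t\circ h)'w_1=(t'')^{-1}w_2\in V'\cap V''=\{o\}.
\]
Therefore
\begin{equation}\label{ends}
w_1=(\bar h)'t'o\qquad\text{and}\qquad w_2=t''o.
\end{equation}
Since $w_2\notin\Gamma_Ho$, we have $t\notin H\circ K$. In particular $t\notin H$
and $t\notin K$. We put $t_\alpha=t$.

\smallskip
\emph{Definition of $E_{\alpha+1}$.} First adjoin to $E_\alpha$ all arrows
$t'|_v$, $v\in V$. By \eqref{gammastep} and (G1), this gives a
$\Gamma_{H_{\alpha+1}}$-basis. Next, replace $t'|_v$ by $t''|_v$ for every
$v\in V''\setminus\{o\}$. This is allowed by (G2): we have $t''=(t,0)t'$ with
$(t,0)\in\Gamma_H$, so $t''|_v$ is represented by $t'|_v$ followed by a path in
$E_\alpha$. No red arrow is lost, by Lemma~\ref{orbits}(1). In Case~1, the
resulting basis is $E_{\alpha+1}$.

In Case~2 we must also include $t''|_o$. Follow the red edge $t'|_o$, then a red
path with label $(\bar h)'$, and then $P$. The red path exists by (a), and it ends
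at $w_1$ by \eqref{ends}. The whole path has label $(t,h)(\bar h)'t'=t''$, and it
traverses the first edge $e$ of $P$ exactly once. We use (G2) to replace $e$ by
$t''|_o$, and let $E_{\alpha+1}$ be the result.

In both cases (a) holds. The only edge of $E_\alpha$ that may have been discarded
is the edge $e$ of Case~2. Its ends lie in $\Omega$, so it is not in $D_\alpha$,
and thus $D_\alpha\subseteq D_{\alpha+1}$. Also
$\Omega=\Gamma_Ht''o\subseteq\Gamma_{H_{\alpha+1}}o$, which gives (c).

\smallskip
\emph{Limit ordinals.} For a limit ordinal $\alpha$, let $E_\alpha$ consist of the
arrows that lie in $E_\beta$ for all sufficiently large $\beta<\alpha$. Then (a)
holds, and $E_\alpha$ contains every $D_\beta$ with $\beta<\alpha$. Each finite
subset of $E_\alpha$ lies in some such $E_\beta$. This proves (b), and it shows
that distinct reduced paths in $E_\alpha$ represent distinct arrows.

It remains to represent every arrow. As
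$\Gamma_{H_\alpha}=\bigcup_{\beta<\alpha}\Gamma_{H_\beta}$, it is enough to do so
for an edge $e\in E_\beta\setminus E_\alpha$ with $\beta<\alpha$. Let
$\delta>\beta$ be least with $e\notin E_\delta$. By the definition at limit
ordinals, $\delta$ is a successor and $\delta<\alpha$. By (c), the ends of $e$ lie
in $D_\delta$. Since $E_\delta$ is a $\Gamma_{H_\delta}$-basis, $e$ is represented
by a path in $D_\delta\subseteq E_\alpha$.
\end{proof}

\subsection{The Nielsen--Schreier theorem}

We can now prove the main result of this section.

\begin{thm}\label{NS}
Every sub-skew brace $K$ of a free skew brace $F$ is a free skew brace.
\end{thm}

\begin{proof}
The zero skew brace is free on the empty set, so let $K\neq0$. We keep the notation
of Proposition~\ref{adapted}. Let $D'_\alpha$ consist of the red edges of
$D_\alpha$ and its vertices in $V'$. Let $D''_\alpha$ consist of its blue edges and
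its vertices in $V''$. By (a) and Lemma~\ref{orbits}(2), $D'_\alpha$ is the
Schreier graph of $H'_\alpha$ acting on $H'_\alpha o$, for the free generators
$t'_\beta$. Likewise, $D''_\alpha$ is the Schreier graph of $H''_\alpha$ acting on
$H''_\alpha o$, with the loops at $o$ removed. Both graphs are connected, and they
meet only in $o$.

We choose an ascending chain of maximal trees $R_\alpha\subseteq D_\alpha$ such
that $R_\alpha\cap D'_\alpha$ and $R_\alpha\cap D''_\alpha$ are maximal trees of
$D'_\alpha$ and $D''_\alpha$. Let $R_0$ be any maximal tree of $D_0$. Given
$R_\alpha$, extend these two subtrees to maximal trees $R'$ of $D'_{\alpha+1}$ and
$R''$ of $D''_{\alpha+1}$. The tree $R'$ meets $R_\alpha$ in the tree
$R_\alpha\cap D'_\alpha$, and $R''$ meets $R_\alpha\cup R'$ in the tree
$R_\alpha\cap D''_\alpha$. So $R_\alpha\cup R'\cup R''$ is a tree, and we extend it
to a maximal tree $R_{\alpha+1}$. At limit ordinals we take unions, using (b). Put
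$R=R_\kappa$.

For each edge $e$ of $D_\kappa$ outside $R$, write the element given by (G3) as
\[
\gamma_e=(y_e,h_e)\in\Gamma(K).
\]
We apply (G3) to $D_\alpha$, to $D'_\kappa$, and to $D''_\alpha$ with its loops
restored. The trees are compatible, so we obtain the following.
\begin{enumerate}
\item[(i)] The group $\Gamma(K)\cap\Gamma_{H_\alpha}$ is free on the $\gamma_e$
with $e$ in $D_\alpha$.
\item[(ii)] The group $K'$ is free on the $\gamma_e$ with $e$ red.
\item[(iii)] If $e$ is blue, then $\gamma_e=y_e''$. The multiplicative group
$K\cap H_\alpha$ is generated by the $y_e$ with $e$ blue in $D_\alpha$, together
with the $t_\beta\in K$ with $\beta<\alpha$.
\end{enumerate}
Let $Y$ be the family of the elements $y_e\in K$ for which $e$ is not red.

\smallskip
\emph{$Y$ is independent in $K$.} By (ii), and by (i) for $\alpha=\kappa$, the
group $\Gamma(K)$ is the free product of $K'$ and the free group on the $\gamma_e$
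with $e$ not red. This remains true if each such $\gamma_e$ is replaced by
$\gamma_e(h'_e)^{-1}=(y_e,0)$, because $h_e'\in K'$. The kernel of the projection
$\Gamma(K)\to K'$ is $(K,+)$. By \eqref{kernel}, it is free on the elements
$h'(y,0)(h')^{-1}=(\lambda_h(y),0)$ with $h\in K$ and $y\in Y$.

\smallskip
\emph{$Y$ generates $K$.} Let $L=\langle Y\rangle$. We prove by transfinite
induction that $K\cap A_{H_\alpha}\subseteq L$. If $\beta<\alpha$ and
$t_\beta\in K$, then $t_\beta\in K\cap A_{H_\beta}\subseteq L$ by the induction
hypothesis. Hence $K\cap H_\alpha\subseteq L$ by (iii). Now let $e$ be an edge of
$D_\alpha$ outside $R$. Then $h_e\in K\cap H_\alpha\subseteq L$. Moreover $y_e=0$
if $e$ is red, and $y_e\in Y$ otherwise. Thus $\gamma_e\in\Gamma(L)$, and (i) gives
$\Gamma(K)\cap\Gamma_{H_\alpha}\subseteq\Gamma(L)$. In particular
$K\cap A_{H_\alpha}\subseteq L$. For $\alpha=\kappa$ we get $K=L$.

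By Theorem~\ref{criterion}, $K$ is the free skew brace on $Y$.
\end{proof}

Unlike in groups, finite generation is lost on passing to finite index.

\begin{cor}
A proper sub-skew brace of $F$ of finite index in $(F,\circ)$ is free of infinite
rank.
\end{cor}

\begin{proof}
Here $V''$ is finite and contains a point $v\neq o$. By Theorem~\ref{criterion},
there are infinitely many blue edges $t''_\beta|_v$. Only finitely many of them lie
in the tree $R$, so $Y$ is infinite.
\end{proof}

We finish by showing that braces behave differently.

\begin{pro}\label{notNS}
Let $X\neq\emptyset$, and let $I$ be the kernel of the morphism from $\FB_X$ to the
brace $\Z/2\Z$ which sends every $x\in X$ to $1$. Then $I$ is not a free brace.
\end{pro}

\begin{proof}
By Theorems~\ref{criterion} and~\ref{structure}, the additive group of a free brace
is a free module over the integral group ring of its multiplicative group. Let
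$G=(I,\circ)$, a non-trivial free group. We have an exact sequence of
$\Z G$-modules
\[
0\longrightarrow(I,+)\longrightarrow(\FB_X,+)\longrightarrow\Z/2\Z
\longrightarrow0
\]
whose middle term is free. Hence
$H_1(G,\Z/2\Z)=G/[G,G]\otimes\Z/2\Z\neq0$ embeds in $H_0(G,I)$. If $I$ were a free
brace, then $(I,+)$ would be a free $\Z G$-module, and $H_0(G,I)$ would be
torsion-free.
\end{proof}

We do not know the answer for a general variety of groups. The preceding
obstruction disappears in the following case.

\begin{question}
Let $\V$ be the variety of elementary abelian $p$-groups. Is every sub-skew brace
of $\FSB_{\V,X}$ free of type $\V$?
\end{question}

\end{document}
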